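# A short proof of intrinsic ultracontractivity via capacitary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aikawa, van den Berg and Masamune gave a capacitary criterion for intrinsic ultracontractivity of a domain in a manifold with Ricci curvature bounded below and positive injectivity radius. We give a short proof of their theorem. The parabolic box argument is replaced by a geometric series. The potential theory is replaced by one identity, evaluated at the maximum point of the torsion function. The proof also shows that the hypothesis on the injectivity radius is unnecessary.

## 1. The theorem

Let $M$ be a complete, connected, non-compact Riemannian manifold without boundary, of dimension $n$, with $\operatorname{Ric}\ge -K$ for some $K\ge0$. Let $\mu$ be its measure and put $V(x,r)=\mu(B(x,r))$. For $E$ contained in an open set $\Omega$, put
$$\operatorname{Cap}_\Omega(E)=\inf\Big\{\int|\nabla f|^2d\mu:\ f\in C_0^\infty(\Omega),\ f\ge1\text{ on }E\Big\}.$$
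Fix $0<\eta<1$. The *capacitary width* $w(U)=w_\eta(U)$ of an open set $U$ is the infimum of all $r>0$ such that
$$\operatorname{Cap}_{B(x,2r)}\big(\overline B(x,r)\setminus U\big)\ge\eta\operatorname{Cap}_{B(x,2r)}\big(\overline B(x,r)\big)\quad\text{for all }x\in U.\tag{1}$$
It is nondecreasing in $U$.

Let $D\subset M$ be a domain with Dirichlet heat kernel $p_D$. It is *intrinsically ultracontractive* (IU) if the following hold.

* The Dirichlet Laplacian has no essential spectrum, and its first eigenvalue $\lambda$ is positive.
* With $\varphi>0$ the normalized first eigenfunction, for every $t>0$ there are $c_t,C_t>0$ such that
$$c_t\,\varphi(x)\varphi(y)\le p_D(t,x,y)\le C_t\,\varphi(x)\varphi(y)\qquad(x,y\in D).\tag{2}$$

**Theorem.** *Let $D\subset M$ be a domain with Green function $G_D$. Let $o\in D$ and $g=G_D(\cdot,o)$. Suppose that*

*(i) $w\big(D\setminus\overline B(o,R)\big)\to0$ as $R\to\infty$;*

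*(ii) $\displaystyle\int_0^\tau w\big(\{x\in D:g(x)<s\}\big)^2\,\frac{ds}{s}<\infty$ for some $\tau>0$.*

*Then $D$ is IU.*

### Previous results

IU was introduced by Davies and Simon [7]. For Euclidean domains the criterion is due to Aikawa [1]. Aikawa, van den Berg and Masamune [2, Theorem 1.5] proved it when $M$ has positive injectivity radius. They noted that $\inf_xV(x,R_0)>0$ is enough [2, Remark 6.2]. I know of no other proof on manifolds.

The proof in [2] has the following stages.

1. The torsion function of a ball is estimated (Lemma 4.2).
2. Capacity is compared with balayage and harmonic measure, using equilibrium measures and Harnack's inequality (Lemmas 4.5 and 4.6).
3. The torsion function is bounded by the squared width (Theorem 5.1).
4. A parabolic supersolution gives exponential decay of survival probabilities (Lemma 3.1 and Theorem 5.2).
5. A parabolic box argument is run on space-time regions with doubly exponential levels (Lemma 6.1).
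6. Persson's theorem gives discreteness of the spectrum, and Croke's volume estimate gives a bounded heat kernel.

### What is new

The proof below rests on three short lemmas.

* **Lemma 1 replaces stages 4 and 5.** It iterates the inequality $P_{t_k}1\le2^kh+\frac14$, which holds on all of $D$ and comes from Markov's inequality. It needs no space-time regions and no exponential estimate.
* **Lemma 2 replaces stages 1–3.** It uses the torsion function itself as a test function for capacity. It needs no equilibrium measure, balayage or harmonic measure.
* **Lemma 3 replaces stage 6.** One use of the maximum principle shows that $g$ decays faster than every exponential.

Lemma 3 also **removes the non-collapsing hypothesis**. The Theorem therefore applies, for example, to domains in hyperbolic manifolds with cusps.

No result of [1] or [2] is used. The appendix, which is not needed for the Theorem, recovers the other theorems in the introduction of [2].

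Some ideas are borrowed. Summing exit times over dyadic level sets goes back to Cranston and McConnell [6] and Chung [5]. Bass and Burdzy [3] developed such arguments for parabolic boundary estimates. The passage from survival probabilities to the heat kernel in (8) is as in [2]. That the upper bound in (2) implies the lower bound is due to [7]; we include the standard argument.

## 2. Standard facts

Let $X_t$ be Brownian motion on $M$ with generator $\Delta$. For an open set $U$, let $\tau_U$ be the exit time and $P_t^U$ the Dirichlet heat semigroup, so that $P^U_t1(x)=\mathbb P_x(\tau_U>t)$. The *torsion function* and its supremum are
$$v_U(x)=\mathbb E_x\tau_U=\int_UG_U(x,y)\,d\mu(y),\qquad T(U)=\sup_U v_U,$$
with $T(\emptyset)=0$. If $T(U)<\infty$, then $v_U$ is smooth and $\Delta v_U=-1$ in $U$. Torsion functions and Green functions are the increasing limits of those of an exhaustion by smooth, relatively compact open sets.

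In the capacity of a compact subset of a ball, one may use Lipschitz test functions that vanish outside the ball.

We use three classical consequences of $\operatorname{Ric}\ge-K$. Fix any $R_0<\infty$, and let $x\in M$ and $0<r\le R_0$. The positive constants $c,C,N$ below depend only on $n$ and $\sqrt K R_0$.

**(L) Laplacian comparison** [4]. Put $\rho=d(x,\cdot)$. In the sense of distributions, $\Delta\rho\le N/\rho$ in $B(x,2R_0)\setminus\{x\}$, and $\Delta\rho^2\le C$ in $B(x,2R_0)$.

**(V) Bishop–Gromov** [4]. We have $V(x,2r)\le CV(x,r)$, and $V(o,R)$ grows at most exponentially in $R$. Applying the doubling inequality along a geodesic gives
$$V(x,r)\ge C^{-1-d(o,x)/r}\,V(o,r).$$

**(H) Li–Yau** [8], [11, Chapter 5]. We have $p_M(r^2,x,y)\le C/V(x,r)$ for all $y$, and
$$p_M(s,x,y)\ge \frac{c}{V(x,r)}\qquad\text{if } r^2/2\le s\le r^2\text{ and } d(x,y)\le5r.$$

Facts (V) and (H) are also background in [2], and (L) is the comparison that underlies (V).

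## 3. Three lemmas

**Lemma 1.** *Let $h$ be positive, continuous and superharmonic in $D$. Put $U_k=\{x\in D:h(x)<2^{-k}\}$. Then, for every integer $j$,*
$$P_t^D1\le2^{j+1}h\qquad\text{whenever}\qquad t>4\sum_{k\ge j}T(U_k).$$

*Proof.* Choose $t_k>4T(U_k)$ with $\sum_{k\ge j}t_k\le t$. A path that stays in $D$ until time $t_k$ either reaches $\{h\ge2^{-k}\}$ before leaving $D$, or stays in $U_k$ until time $t_k$.

For a path started at $x$, the first event has probability at most $2^kh(x)$, by optional stopping for the supermartingale $h(X_s)1_{\{s<\tau_D\}}$. The second has probability at most $T(U_k)/t_k$, by Markov's inequality. Hence
$$P^D_{t_k}1\le2^kh+\tfrac14\quad\text{on }D.$$
Since $P_s^Dh\le h$, induction on $m\ge j$ gives
$$P^D_{t_j+\dots+t_m}1\le\Big(\sum_{k=j}^m4^{j-k}2^k\Big)h+4^{j-m-1}\le2^{j+1}h+4^{j-m-1}.$$
The left side is at least $P_t^D1$. Let $m\to\infty$. ∎

**Lemma 2.** *If $U$ is open and $w(U)<R_0$, then $T(U)\le C\eta^{-1}w(U)^2$.*

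*Proof.* Write $P_t=P_t^M$. We first check the familiar bound
$$\operatorname{Cap}_{B(x,2r)}\big(\overline B(x,r)\big)\ge c\,V(x,r)/r^2\qquad(r\le R_0).\tag{3}$$
Let $f$ be a test function for this capacity. As $M$ is complete and non-compact, there is a point $z$ with $d(x,z)=3r$. Then $f=0$ on $B(z,r)$ and $f\ge1$ on $B(x,r)$. The spectral theorem and $P_t1\le1$ give
$$2r^2\|\nabla f\|_2^2\ge2\langle f-P_{r^2}f,f\rangle\ge\iint p_M(r^2,y,y')\big(f(y)-f(y')\big)^2d\mu(y)\,d\mu(y').$$
On $B(z,r)\times B(x,r)$ the integrand is at least $c/V(z,r)$, by (H) and (V). This proves (3).

Now let $r<R_0$ satisfy (1), and let $\Omega\Subset U$ be a nonempty open set with smooth boundary. Let $v=v_\Omega$, extended by zero. Let $m=v(x)$ be its maximum, attained at $x\in\Omega$. It suffices to show that $m\le Cr^2/\eta$.

Both $v^2$ and its gradient vanish on $\partial\Omega$. So $v^2$ is a compactly supported $C^{1,1}$ function on $M$, and
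$$\Delta(v^2)=2|\nabla v|^2-2v$$
holds on $M$ with no boundary term. Insert this in $P_t(v^2)-v^2=\int_0^tP_s\Delta(v^2)\,ds$ and evaluate at $x$:
$$m^2-P_t(v^2)(x)+2\int_0^tP_s\big(|\nabla v|^2\big)(x)\,ds=2\int_0^tP_sv(x)\,ds\le2mt.\tag{4}$$
Since $0\le v\le m$, we have
$$m^2-P_t(v^2)\ge P_t(m^2-v^2)\ge P_t\big((m-v)^2\big).$$
Take $t=r^2$ in (4), keep only $s\ge r^2/2$ on the left, and use the lower bound in (H). This gives
$$\int_{B(x,2r)}\Big(\frac{(m-v)^2}{r^2}+|\nabla v|^2\Big)d\mu\le C\,m\,V(x,r).\tag{5}$$

Let $\psi=\min\{1,(2-d(x,\cdot)/r)_+\}$. The function $\psi\,(m-v)/m$ equals $1$ on $\overline B(x,r)\setminus U$ and vanishes outside $B(x,2r)$. By (5), its energy is at most $CV(x,r)/m$. Together with (1) and (3), this yields
$$c\,\eta\,\frac{V(x,r)}{r^2}\le\operatorname{Cap}_{B(x,2r)}\big(\overline B(x,r)\setminus U\big)\le C\,\frac{V(x,r)}m .$$
Hence $m\le Cr^2/\eta$. ∎

We now choose $h$. Fix a ball $B_0\Subset D$ centred at $o$, and put
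$$a=\max_{\partial B_0}g,\qquad h=\min\{g,a\}.$$
Then $h$ is bounded, positive, continuous and superharmonic in $D$.

Let $D_j\uparrow D$ be smooth, relatively compact domains containing $\overline B_0$, and put $g_j=G_{D_j}(\cdot,o)$. Let $u$ be positive, continuous and superharmonic in $D$. The maximum principle on $D_j\setminus\overline B_0$ gives $g_j\le au/\min_{\partial B_0}u$ there, so the same bound holds for $g$ on $D\setminus B_0$. Taking $u=1$ shows that $h=g$ outside $B_0$. For general $u$ we obtain
$$h\le C_u\,u\quad\text{on }D.\tag{6}$$

**Lemma 3.** *If (i) holds, then for every $A>0$ there is $C_A$ such that $h\le C_Ae^{-A\,d(o,\cdot)}$ on $D$.*

*Proof.* We may assume that $D$ is unbounded. Put $W_R=D\setminus\overline B(o,R)$ and $S(R)=\sup_{W_R}h$. By (i) and Lemma 2, $T(W_R)\to0$. Take $R$ so large that $B_0\subset B(o,R)$ and $T(W_R)<\infty$.

Let $x\in W_{R+1}$ and $\rho=d(x,\cdot)$. By (L), the function $\rho^2+Cv_{W_R}$ is superharmonic in $D\cap B(x,1)$. The function $g_j$ is harmonic in $D_j\cap B(x,1)$. At each boundary point of this set, either $g_j=0$, or $\rho=1$ and $g_j\le S(R)$. The maximum principle gives
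$$g_j\le S(R)\big(\rho^2+Cv_{W_R}\big)\quad\text{in }D_j\cap B(x,1).$$
Evaluate at $x$, let $j\to\infty$, and take the supremum over $x$:
$$S(R+1)\le C\,T(W_R)\,S(R).$$
Thus $S(R+1)/S(R)\to0$. Since $h$ is bounded, the lemma follows. ∎

## 4. Proof of the Theorem

In this section constants may depend on $M$, $D$, $o$ and $\eta$.

**Survival probability.** The function $s\mapsto w(\{g<s\})$ is nondecreasing, so
$$w(\{g<2^{-k}\})^2\log2\le\int_{2^{-k}}^{2^{1-k}}w(\{g<s\})^2\,\frac{ds}s .$$
For large $k$ we have $U_k=\{h<2^{-k}\}=\{g<2^{-k}\}$. Hence (ii) and Lemma 2 show that $\sum_{k\ge j}T(U_k)\to0$ as $j\to\infty$. By Lemma 1,
$$P_t^D1\le C_t\,h\qquad\text{for every }t>0.\tag{7}$$

**Upper bound and discreteness.** By $p_D\le p_M$, (H) with $R_0=\sqrt t$, and (7),
$$p_D(2t,x,x)=\int_Dp_D(t,x,y)^2d\mu(y)\le C_t\,\frac{h(x)}{V(x,\sqrt t)}.$$
The right side is bounded in $x$. Indeed, $1/V(x,\sqrt t)$ grows at most exponentially by (V), while $h$ decays faster than every exponential by Lemma 3. Since $p_D(2t,x,y)^2\le p_D(2t,x,x)\,p_D(2t,y,y)$, the kernel $p_D(2t,\cdot,\cdot)$ is bounded. The semigroup property and (7) now give
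$$p_D(4t,x,y)\le\|p_D(2t,\cdot,\cdot)\|_\infty\,P^D_t1(x)\,P^D_t1(y)\le C_t\,h(x)h(y).\tag{8}$$

By Lemma 3 and (V), $h\in L^2(D)$. So $P_{4t}^D$ is Hilbert–Schmidt, and there is no essential spectrum. Let $\lambda\ge0$ be the first eigenvalue. As $D$ is connected, its eigenfunction $\varphi$ can be taken positive. It is then superharmonic, so $h\le C\varphi$ by (6). As $t$ is arbitrary, (8) gives the upper bound in (2).

**Lower bound.** With $C_t$ from the upper bound in (2), choose a nonempty compact set $F\subset D$ such that $C_t\int_{D\setminus F}\varphi^2d\mu\le\frac12e^{-\lambda t}$. Since $P_t^D\varphi=e^{-\lambda t}\varphi$,
$$\int_Fp_D(t,x,z)\varphi(z)\,d\mu(z)\ge\tfrac12e^{-\lambda t}\varphi(x)\qquad(x\in D).$$
By continuity and positivity, there is $b_t>0$ with $p_D(t,z,z')\ge b_t\varphi(z)\varphi(z')$ on $F\times F$. Therefore
$$p_D(3t,x,y)\ge\iint_{F\times F}p_D(t,x,z)\,p_D(t,z,z')\,p_D(t,z',y)\,d\mu(z)\,d\mu(z')\ge\tfrac14b_te^{-2\lambda t}\varphi(x)\varphi(y).$$
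This proves (2).

Finally, the lower bound at time $1$ gives $p_D(1+s,x,o)\ge c_1e^{-\lambda s}\varphi(x)\varphi(o)$ for all $s>0$. For $x\ne o$ the left side is integrable in $s$, because $g(x)<\infty$. Hence $\lambda>0$, and $D$ is IU. ∎

## Appendix. Width, torsion and the bottom of the spectrum

Let $\lambda(U)$ be the bottom of the Dirichlet spectrum of $U$. One further estimate yields the remaining results in the introduction of [2]. Its Euclidean prototype is due to Maz'ya and Shubin [9]. Constants here depend only on $n$, $\sqrt KR_0$ and $\eta$.

**Proposition.** *If $0<r\le R_0$ and $r<w(U)$, then $\lambda(U)\le Cr^{-2}$.*

*Proof.* Condition (1) fails at some $x\in U$. Put $\rho=d(x,\cdot)$ and $\kappa=\operatorname{Cap}_{B(x,2r)}(\overline B(x,r))$. There is a Lipschitz function $0\le f\le1$ that vanishes outside $B(x,2r)$, equals $1$ near $\overline B(x,r)\setminus U$, and satisfies $\|\nabla f\|_2^2\le\eta\kappa$.

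With $N$ from (L), fix $\delta\in(0,1)$ so small that
$$\beta:=\frac{1-2^{-N}}{(1-\delta)^{-N}-2^{-N}}>\sqrt\eta .$$
Define
$$\psi=\min\Big\{1,\frac{(r-\rho)_+}{\delta r}\Big\},\qquad u=(1-f)\psi,\qquad \Phi=f+(1-f)\psi^2.$$
Then $u$ has compact support in $U$. By (3),
$$\|\nabla u\|_2\le\|\nabla f\|_2+\|\nabla\psi\|_2\le C\sqrt\kappa .$$
It remains to show that $\|u\|_2\ge cr\sqrt\kappa$.

By (L), the function
$$b=\frac{(\rho/r)^{-N}-2^{-N}}{(1-\delta)^{-N}-2^{-N}}$$
is subharmonic in the annulus $\{(1-\delta)r<\rho<2r\}$. It equals $\Phi$ on the boundary of the annulus. Let $q=(b-\Phi)_+$ in the annulus and $q=0$ elsewhere. Then
$$\|\nabla(\Phi+q)\|_2^2-\|\nabla\Phi\|_2^2=2\int\nabla b\cdot\nabla q\,d\mu-\|\nabla q\|_2^2\le0 .$$
Also $\Phi+q\ge\beta$ on $\overline B(x,r)$, so $\|\nabla\Phi\|_2\ge\beta\sqrt\kappa$. Since $\nabla\Phi=(1-\psi^2)\nabla f+2u\nabla\psi$, we obtain
$$\beta\sqrt\kappa\le\sqrt{\eta\kappa}+\frac2{\delta r}\|u\|_2 .$$
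As $\beta>\sqrt\eta$, this is the required bound. ∎

If $\phi>0$ is the first eigenfunction of a smooth domain $\Omega\Subset U$, then $\phi=\lambda(\Omega)G_\Omega\phi\le\lambda(\Omega)T(U)\max\phi$. By exhaustion, $\lambda(U)\ge1/T(U)$. With Lemma 2 and the Proposition, every nonempty open $U$ with $w(U)<R_0$ therefore satisfies
$$\frac c{w(U)^2}\le\frac1{T(U)}\le\lambda(U)\le\frac C{w(U)^2}.$$
So the three quantities are comparable, which is [2, Theorem 1.6]. Since $\lambda(U)$ does not depend on $\eta$, the widths for different values of $\eta$ are comparable, which is [2, Theorem 1.3].

The same estimates show that (i) is equivalent to $\lambda(D\setminus\overline B(o,R))\to\infty$. By Persson's formula [10], this limit is the bottom of the essential spectrum. So (i) holds exactly when there is no essential spectrum, which is [2, Theorem 1.4].
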